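# The exact avalanche exponent in the simplest model of structure formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kirillova's network model, in which free nodes create links and connected nodes lose them. Simulations suggested a Gaussian distribution of the wiring and a power law for avalanche durations with index $1.421\pm0.005$, independent of the parameter $\alpha$. We prove that the index is exactly $3/2$ for every $0<\alpha<1$. In a system of $N$ nodes, the probability that an avalanche lasts exactly $t$ steps is asymptotic to $At^{-3/2}$ throughout the range $1\ll t\ll N$. We determine the amplitude, the limiting probability of every fixed duration, and the crossover at $t\asymp N$, which ends in an exponential cutoff. We also find the mean wiring and prove its local Gaussian law. The main tool is a local theorem for excursion lengths of stationary processes that requires neither a Markov property nor a mixing condition.

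## 1. Introduction

A power law whose index does not depend on the parameters of a system is often read as a sign of self-organized criticality [1]. Kirillova [2] found such a law in a simple model of structure formation. She measured how long the number of free nodes stays above its average and obtained the index $1.421\pm0.005$ for seven values of the parameter. She also reported that the dynamics does not depend on the system size. We know of no analytical treatment of this model.

De Boer, Jackson and Wettig [3] stressed that random-walk returns produce the index $3/2$ without criticality. Avalanches defined by a threshold have since been analysed for birth–death and Ornstein–Uhlenbeck processes [4, 5]. These works suggest what to expect, but they treat one-dimensional Markov signals. The number of free nodes is not Markovian, because its jumps depend on the structure of the network.

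Rigorous local $t^{-3/2}$ laws for exit times are known for independent identically distributed steps [6], for walks driven by a fixed finite Markov chain [7], and for products of random matrices [8]. Related results cover independent steps with different laws [9] and triangular arrays [10]. Our situation falls outside these settings. The hidden state grows with $N$, it reacts to the signal, and it relaxes over a time longer than the avalanches in question. A diffusion approximation is also insufficient, since the probabilities we want tend to zero. On the static side, local equilibrium laws for one-dimensional population processes were proved in [11], and a different Markov chain on forests was solved in [12].

In this paper we derive the avalanche law for the network itself. Proposition 5, which gives the local law, applies to any stationary integer-valued signal whose conditional step distribution is close to a fixed centred one.

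## 2. The Model

Fix $0<\alpha<1$ and put $\beta=1-\alpha$. There are $N$ nodes and initially no links. At each step one node is chosen uniformly.

- If it is free (has no links), then with probability $\alpha$ it links to another node chosen uniformly.
- Otherwise each of its links is destroyed independently with probability $\beta$. We call this *thinning*.

The choice of the ends of a new link is left implicit in [2]. Our reading agrees with the trees and the averages reported there (Table 1).

A new link always has a previously free end, so the graph is a forest. The empty graph is accessible from every state, so there is a unique stationary law. We always work under it.

Let $X_n$ be the number of free nodes and $W_n$ the number of links after step $n$. The *wiring* is $W_n/N$. Let $V$ be any of $X,-X,W,-W$, and put $h=\lfloor EV_0\rfloor$. An *avalanche* is a maximal run of steps on which $V$ exceeds its mean. By the ergodic theorem, the long-run fraction of avalanches having duration $t$ is

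$$P(T=t):=\frac{P(V_0\le h,\ V_1>h,\dots,V_t>h,\ V_{t+1}\le h)}{P(V_0\le h<V_1)}. \tag{1}$$

The index in [2] was measured for $V=\pm X$.

To describe the limit we need two auxiliary chains in continuous time. For $x\in[0,1]$, the *degree chain* has the transitions

$$d\to d+1\ \text{ at rate }\alpha x+\alpha\mathbf 1_{d=0},\qquad d\to d-1\ \text{ at rate }\beta d,\qquad d\to \mathrm{Bin}(d,\alpha)\ \text{ at rate }1 .$$

Let $p$ be its stationary law. We choose $x$ so that $p(0)=x$. Section 3.1 shows that this $x$ is the unique root in $(0,1)$ of

$$1+x=2\sum_{k\ge0}\frac{(-\alpha x)^k}{r_1\cdots r_k},\qquad r_j=j\beta+1-\alpha^j. \tag{2}$$

The *star* of a node is the multiset of the degrees of its neighbours. The number $d$ of entries is the degree of the node. The *star chain* evolves as follows.

1. At rate $1$ the star is thinned, each entry being kept with probability $\alpha$.
2. Each entry $k$ is deleted at rate $\beta$. It becomes $1+\mathrm{Bin}(k-1,\alpha)$ at rate $\alpha$, becomes $k-1$ at rate $\beta(k-1)$, and becomes $k+1$ at rate $\alpha x$.
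3. An entry $1$ is added at rate $\alpha x$.
4. If $d=0$, an entry $k+1$ is added at rate $\alpha p(k)$, for each $k\ge0$.

The number of entries follows the degree chain. Write $\mathcal L$, $P_u$ and $\Pi$ for the generator, semigroup and stationary law of the star chain.

Finally we define a step $\xi$ with law $\mu$.

- For $V=X$, put $\mu(-2)=\alpha x^2$ and $\mu(-1)=\alpha x(1-x)$. For $j\ge1$, $\mu(j)$ is the probability that thinning a node with a $\Pi$-distributed star frees exactly $j$ nodes.
- For $V=W$, put $\mu(1)=\alpha x$ and $\mu(-j)=\sum_d p(d)P(\mathrm{Bin}(d,\beta)=j)$ for $j\ge1$.

The remaining mass is at zero. For $-X$ and $-W$ the law is reflected. We shall see that $E\xi=0$. Put $m=E|\xi|$ and $\sigma^2=E\xi^2$, and let $S_n$ be the random walk with step law $\mu$ and $S_0=0$.

## 3. Results of the analytical study

We consider first the distributions of the wiring and of the number of free nodes, and then the avalanche durations. Positive constants $c,C$ may depend on $\alpha$ but not on $N$, which is assumed large.

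**Theorem 1.** *Put $\bar V=\pm x$ for $V=\pm X$, and $\bar V=\pm\alpha x/(2\beta)$ for $V=\pm W$. Then $EV_0=N\bar V+o(\sqrt N)$. The process $N^{-1/2}(V_{\lfloor Nu\rfloor}-N\bar V)$ converges weakly to a continuous, centred, stationary Gaussian process $Z$. Its covariance satisfies $\Gamma(0)>0$ and $|\Gamma(u)|\le Ce^{-c|u|}$. Moreover,*

$$\sup_{k\in\mathbb Z}\left|\sqrt N\,P(V_0=k)-\frac{1}{\sqrt{2\pi\Gamma(0)}}\exp\Big(-\frac{(k-N\bar V)^2}{2N\Gamma(0)}\Big)\right|\to0 .$$

To state the main result, define

$$Q(t)=\frac1m\left(\frac{E|S_t|}{t}-\frac{E|S_{t+1}|}{t+1}\right),\qquad A=\frac{\sigma}{m\sqrt{2\pi}},\qquad F(u)=P(Z>0\text{ on }[0,u]).$$

**Theorem 2.** *Let $0<\alpha<1$ and $V\in\{\pm X,\pm W\}$.*

*(a) For every $L$ and all $1\le t\le LN$,*

$$|P(T=t)-Q(t)|\le C_L\,t^{-3/2}\big(N^{-1/4}+(t/N)^{5/12}\big).$$

*Also $Q(t)\sim At^{-3/2}$. Consequently*

$$P(T=t)\sim A\,t^{-3/2}\qquad\text{whenever } t\to\infty \text{ and } t/N\to0 .$$

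*(b) The function $F$ is twice continuously differentiable on $(0,\infty)$. If $t/N\to u\in(0,\infty)$, then*

$$t^{3/2}P(T=t)\to A\,\Phi(u),\qquad \Phi(u)=\frac{4\pi\sqrt{\Gamma(0)}}{\sigma}\,u^{3/2}F''(u).$$

*As $u\to0$, $\Phi(u)=1+O(u^{5/12})$.*

*(c) The mean duration satisfies $ET\sim\sqrt{2\pi\Gamma(0)N}/m$. For $u\ge2$,*

$$\limsup_{N\to\infty}\sqrt N\,P(T\ge uN)\le Ce^{-cu}.$$

Reflecting $\mu$ and $Z$ changes neither $Q$ nor $\Phi$. This proves, in the limit, the symmetry between creation and destruction of structure observed in [2], even though $\mu$ itself is asymmetric.

For the free nodes, let $\ell$ be the number of entries of a star equal to $1$. The definition of $\mu$ gives

$$m=2\alpha x(1+x),\qquad \sigma^2=\alpha x(1+3x)+\Pi\big[\beta\ell+\beta^2\ell(\ell-1)+(2\ell+1)\beta^d;\ d\ge1\big].$$

For the wiring, the moments (5) below give $m=2\alpha x$ and $\sigma^2=2\alpha x+2\alpha^2x^2/(3+\alpha)$. In that case

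$$A^2=\frac1{4\pi}\Big(\frac1{\alpha x}+\frac1{3+\alpha}\Big).$$

Sections 3.1–3.3 prove Theorem 1, and Sections 3.4–3.6 prove Theorem 2.

### 3.1. The limiting structure

A degree increases at rate at most $2$, and each link is cut from its other end at rate $\beta$. Hence, for $b>1$,

$$\mathcal L\,b^d\le\big[2(b-1)-\beta(1-1/b)d\big]b^d\le-b^d+C_b. \tag{3}$$

The probability that the star is empty at time $1$ is positive and depends only on the initial $d$. Harris' theorem [13] states that a geometric drift condition, together with minorization on the sublevel sets, gives a unique stationary law and geometric convergence in the weighted supremum norm. Thus, for $|g|\le2^d$,

$$g_u:=P_ug-\Pi g\quad\text{satisfies}\quad |g_u|\le Ce^{-cu}2^d. \tag{4}$$

Two degree chains with ordered initial states and ordered values of $x$ can be kept ordered. Indeed, deletions can be performed jointly, upward jumps have size one, and the upward rates are ordered when the states coincide. In particular $p(0)$ is nonincreasing in $x$.

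Let $b_k=\sum_dp(d)\binom dk$. Stationarity gives $r_kb_k=\alpha xb_{k-1}+\alpha p(0)\mathbf 1_{k=1}$, so

$$b_k=\frac{\alpha(x+p(0))(\alpha x)^{k-1}}{r_1\cdots r_k},\qquad k\ge1. \tag{5}$$

Since $p(0)=\sum_k(-1)^kb_k$, we obtain

$$1-p(0)=(x+p(0))\,e(x),\qquad e(x)=\alpha\sum_{k\ge1}\frac{(-\alpha x)^{k-1}}{r_1\cdots r_k}.$$

As $0<p(0)<1$, we have $e(x)>0$. Therefore $p(0)=(1-xe(x))/(1+e(x))$ is continuous in $x$, and it has exactly one fixed point. The fixed point equation $1-x=2xe(x)$ is (2). At this point the mean degree is $b_1=\alpha x/\beta$.

We need one stability estimate. For the degree chain $d_u$, put

$$\kappa_k(u)=P_k(d_u=0)-P_{k+1}(d_u=0),\qquad \Delta_k(u)=E_{k+1}d_u-E_kd_u .$$

Monotonicity gives $0\le\kappa_k\le\Delta_k$. From $\mathcal Ld=\alpha x+\alpha\mathbf 1_{d=0}-2\beta d$ we get $\Delta_k'=-2\beta\Delta_k-\alpha\kappa_k$, with $\Delta_k(0)=1$. In particular $(e^{\beta u}\Delta_k)'\le-e^{\beta u}\kappa_k$. Therefore, for every $k$,

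$$0\le\kappa_k(u)\le e^{-2\beta u},\qquad \int_0^\infty e^{\beta u}\kappa_k(u)\,du\le1. \tag{6}$$

### 3.2. Concentration of the structure

Give every node a Poisson clock of rate one, and choose the node when its clock rings. This does not change the stationary law. Let $\Pi_t$ and $p_t$ be the empirical laws of stars and degrees at the real time $t$. Write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

**Lemma 3.** *For every $q\ge2$ and every star function with $|g|\le2^d$,*

$$\|\Pi_0g-\Pi g\|_q\le C_qN^{-1/2}.$$

*Proof.* Inequality (3) also holds for the degree of a fixed node in the finite system. Thus $Eb^d\le C_b$ for every $b>1$, uniformly in $N$.

*The noise.* For deterministic star functions $(g_u)_{u\ge0}$ with $|g_u|\le Ce^{-cu}2^d$, let $I_t[g_\cdot]$ be the compensated sum of the jumps of $s\mapsto\Pi_s g_{t-s}$ over $s\le t$.

For a node $v$, let $J_v$ be the sum of $2^{d(v')}$ over all nodes $v'$ within distance two of $v$. Choose a node of maximal degree $D$ in this ball. The ball has at most $1+D^2$ nodes, and a given node of degree $D$ can be chosen for at most $1+D^2$ centres. Hence

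$$\sum_vJ_v^q\le\sum_v(1+d(v)^2)^{q+1}2^{qd(v)}.$$

So all moments of $N^{-1}\sum_vJ_v^q$ are bounded.

Thinning at $v$, and attachment of a free node to $v$, each occur at rate at most one. Each changes $\Pi_sg_{t-s}$ by at most $Ce^{-c(t-s)}J_v/N$. We apply the Burkholder–Rosenthal inequality

$$E|M|^q\le C_q\Big(E\langle M\rangle^{q/2}+E\sum|\Delta M|^q\Big)$$

and obtain

$$E|I_t[g_\cdot]|^q\le C_q(N^{-q/2}+N^{1-q})\le C_q'N^{-q/2}. \tag{7}$$

*The drift.* Because the graph is a forest, the star of a node has exactly the transition rates of the star chain, with two exceptions. The rate $\alpha x$ is replaced by $\alpha p_s(0)+O(1/N)$. In rule 4, $p$ is replaced by a law within $O(1/N)$ of $p_s$ in $\ell^1$.

Apply Dynkin's formula to $\Pi_sg_{t-s}$, with $g_u$ as in (4), and send the initial time to $-\infty$. This gives

$$|\Pi_tg-\Pi g-I_t[g_\cdot]|\le C\int_{-\infty}^te^{-c(t-s)}\big(|p_s-p|_{\ell^1}+N^{-1}\big)\,p_s\big((1+d)2^d\big)\,ds. \tag{8}$$

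For a function $f$ of the degree alone, with $|f|\le 2^d$, the second exception has no effect. Put $\eta_s=p_s(0)-x$ and $\nabla f(k)=f(k+1)-f(k)$. Then

$$p_tf-pf=\alpha\int_{-\infty}^t\eta_s\,p_s(\nabla f_{t-s})\,ds+I_t[f_\cdot]+O(1/N), \tag{9}$$

where the last term is $O(1/N)$ in every $L^q$.

*Closing the estimate.* Taking $f=\mathbf 1_{d=0}$ in (9) gives

$$\eta_t=-\alpha\int_{-\infty}^t\eta_s\sum_kp_s(k)\kappa_k(t-s)\,ds+z_t,\qquad \|z_t\|_q\le C_qN^{-1/2}.$$

Let $\Theta=\int_{-\infty}^0e^{\beta t}|\eta_t|\,dt$, which is finite. By Fubini's theorem and (6), along every trajectory,

$$\Theta\le\alpha\Theta+\int_{-\infty}^0e^{\beta t}|z_t|\,dt,\qquad |\eta_0|\le\Theta+|z_0|.$$

Since $\alpha<1$, it follows that $\|\eta_0\|_q\le C_qN^{-1/2}$ for every $q$.

Next use (9) with $f=2^k\mathbf 1_{d=k}$. Hölder's inequality gives $\|p_0(k)-p(k)\|_q\le C_q2^{-k}N^{-1/2}$. Sum over $k$ and insert the result in (8). ∎

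Return to discrete time. Let $\mu_n$ be the conditional law of $V_{n+1}-V_n$ given the history of the graph up to step $n$. We claim that

$$\varepsilon_n:=\sum_j(1+|j|)^4|\mu_n(j)-\mu(j)|\quad\text{satisfies}\quad\|\varepsilon_n\|_6\le\delta, \tag{H}$$

with $\delta=CN^{-1/2}$.

The probability of a jump $j\neq0$ caused by thinning is the empirical mean of a star function with values in $[0,1]$. This function vanishes unless $d\ge|j|-1$. The jumps caused by attachment have probabilities

$$\frac{\alpha X(X-1)}{N(N-1)}\quad\text{and}\quad\frac{\alpha X(N-X)}{N(N-1)}$$

for $V=\pm X$, and $\alpha X/N$ for $V=\pm W$. Lemma 3 therefore gives $\|\mu_n(j)-\mu(j)\|_6\le C2^{-|j|}N^{-1/2}$ for $j\ne0$. Normalization covers $j=0$, and (H) follows.

The same description gives $\mu(j)\le C2^{-|j|}$. Since $E(V_1-V_0)=0$, letting $N\to\infty$ in (H) shows that $E\xi=0$. Also $\mu(0)\ge\beta x>0$ and $\mu(\{-1,1\})>0$.

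We call a law on $\mathbb Z$ *admissible* if it has mean zero and exponential tails, and its characteristic function $\varphi$ satisfies $|\varphi(\theta)|<1$ for $0<|\theta|\le\pi$. We have shown that $\mu$ is admissible.

### 3.3. The Gaussian law

*Smoothness of the stationary law.* Put $\varrho(k)=P(V_0=k)$. Stationarity, admissibility and (H) alone imply

$$\varrho(k)\le C\delta,\qquad|\varrho(k)-\varrho(l)|\le C\delta^{3/2}|k-l|^{1/2}. \tag{10}$$

To prove this, let $\varrho_*=\max_k\varrho(k)$ and $e_j(k)=E[\mu_0(j)-\mu(j);\,V_0=k]$. By Cauchy–Schwarz,

$$\sum_ke_j(k)^2\le\varrho_*\delta^2(1+|j|)^{-8}.$$

In terms of Fourier series, the identity $Ee^{i\theta V_1}=Ee^{i\theta V_0}$ reads

$$(1-\varphi(\theta))\hat\varrho(\theta)=\sum_j(e^{ij\theta}-1)\hat e_j(\theta).$$

Since $|1-\varphi(\theta)|\ge c\theta^2$ on $[-\pi,\pi]$, Parseval's identity gives $\sum_k|\nabla\varrho(k)|^2\le C\delta^2\varrho_*$. Hence $|\varrho(k)-\varrho(l)|\le C\delta(\varrho_*|k-l|)^{1/2}$.

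It follows that $\varrho\ge\varrho_*/2$ on at least $c\varrho_*/\delta^2$ sites. The total mass is one, so $\varrho_*\le C\delta$. This proves (10).

*Proof of Theorem 1.* In the integral in (9), replace $p_s$ by $p$. By Lemma 3 and (4), this costs $O(1/N)$ in $L^2$.

The equation for $\eta$ is now a linear convolution equation with kernel $-\alpha\bar\kappa$, where $\bar\kappa=\sum_kp(k)\kappa_k$. By (6), the series $\sum_{n\ge1}(-\alpha\bar\kappa)^{*n}$ converges in $L^1(e^{\beta u}du)$. Solve for $\eta$ with this series. For the wiring, substitute the solution into (9) with $f=d/2$. In all cases, writing $V(t)$ for the observable in continuous time,

$$V(t)/N-\bar V=I_t[\tilde g_\cdot]+O(1/N)\quad\text{in }L^2,$$

where the $\tilde g_u$ are functions of the degree, independent of $N$, with $|\tilde g_u|\le Ce^{-cu}2^d$. This gives the assertion about the mean.

For $|f|\le2^d$, let $B_N(f)$ be the conditional mean square of the change of $\sum_vf(d(v))$ in one step. We show that it converges in $L^1$ to a constant $B(f)$.

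- By Lemma 3, the contribution of attachments converges to $\alpha x\sum_kp(k)(\nabla f(0)+\nabla f(k))^2$.
- The contribution of thinning is the empirical mean of a fixed star function, bounded at $v$ by $CJ_v^2$. Truncating it at a level $a$ costs $O(1/a)$ in $L^1$, uniformly in $N$. Lemma 3 applies to the truncated function.

Consider a linear combination of the variables $\sqrt NI_{t_i}[\tilde g_\cdot]$. It is the terminal value of a martingale. By the convergence of $B_N$ and dominated convergence, its predictable quadratic variation has a deterministic limit. The expected sum of the fourth powers of its jumps is $O(1/N)$, and the remote past contributes uniformly little in $L^2$.

The martingale central limit theorem [14, Theorem 7.1.4] now gives Gaussian finite-dimensional limits. With $B$ extended to a bilinear form, their covariance is

$$\Gamma(u)=\int_0^\infty B(\tilde g_s,\tilde g_{s+|u|})\,ds=O(e^{-c|u|}).$$

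In discrete time, split $V$ into a martingale and a drift. Burkholder's inequality and (H) give

$$\|V_n-V_0\|_4\le C(\sqrt n+n/\sqrt N).$$

This yields tightness, with continuous limits. It also shows that replacing a Poisson number of steps of mean $Nu$ by $\lfloor Nu\rfloor$ changes $V$ by $O(N^{1/4})$ in $L^1$. The functional limit follows.

Finally, (10) shows that the rescaled mass functions are uniformly bounded and uniformly equicontinuous. Hence $\Gamma(0)>0$, and weak convergence improves to uniform convergence. ∎

### 3.4. Estimates for the random walk

Let $\mu$ be any admissible law. For $y\in\mathbb Z$, put

$$\tau_y=\min\{n\ge0:y+S_n\le0\},\qquad \psi_s(y)=P(\tau_y=s).$$

We use Spitzer's identity [15]. For $\bar S_s=\max_{0\le n\le s}(-S_n)$, $|z|<1$ and $|\zeta|\le1$, it states that

$$\sum_{s\ge0}z^sE\zeta^{\bar S_s}=\exp\sum_{n\ge1}\frac{z^n}nE\zeta^{S_n^-}.$$

We also use Kac's formula $E\bar S_s=\sum_{n=1}^sES_n^-/n$, which follows from it. The next proof combines the classical analysis of a Wiener–Hopf factor near its singularity with the contour of Flajolet and Odlyzko [16].

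**Lemma 4.** *For $s\ge1$, $y\ge1$ and $j\in\mathbb Z$,*

$$|\psi_{s-1}(y+j)-\psi_{s-1}(y)|\le\frac{C(1+|j|)^4}{(\sqrt s+y)^3},\qquad \psi_s(y)\le\frac{Cy}{s^{3/2}},\qquad|\psi_{s+1}(y)-\psi_s(y)|\le \frac C{s^2}.$$

*Proof.* For $y\ge0$, define

$$D_y(z)=\sum_sz^s[\psi_s(y)-\psi_s(y+1)]=(1-z)\sum_sz^sP(\bar S_s=y).$$

Put $\Psi(\zeta)=E\zeta^{-\xi}$. Spitzer's identity becomes

$$\sum_{y\ge0}D_y(z)\zeta^y=\exp\sum_{y\ge1}k_y(z)\frac{\zeta^y-1}y,\qquad k_y(z)=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{z\Psi'(\zeta)}{1-z\Psi(\zeta)}\,\zeta^{-y}d\zeta. \tag{11}$$

We have $1/\Psi(e^{i\theta})=1+\sigma^2\theta^2/2+O(\theta^3)$, and $|\Psi(e^{i\theta})|<1$ for $0<|\theta|\le\pi$. So, for small $a_0>0$, the denominator in (11) does not vanish when $z$ lies in

$$\Omega=\{z\ne1:\ |z|\le1+a_0,\ |\arg(z-1)|\ge\pi/4\}.$$

Thus (11) continues $D_y$ analytically to $\Omega$.

Choose $a>0$ so that the double zero at $1$ is the only zero of $1-\Psi$ in $e^{-a}\le|\zeta|\le e^a$. For $z\in\Omega$ near $1$, the function $1-z\Psi$ has exactly two zeros in this annulus:

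$$\zeta_\pm=1\pm\sqrt{2(1-z)}/\sigma+O(|1-z|).$$

Since $|\arg\sqrt{1-z}|\le3\pi/8$, only $\zeta_+$ lies outside the unit circle. Its inverse $\omega=1/\zeta_+$ satisfies $|\omega|\le e^{-c|1-z|^{1/2}}$ and $|1-\omega|\le C|1-z|^{1/2}$.

Moving the contour to $|\zeta|=e^a$ gives $k_y=\omega^y+O(e^{-ay})$. The generating function in (11) is therefore $(1-\omega)/(1-\omega\zeta)$ times a function that is analytic and uniformly bounded on $|\zeta|\le e^{a/2}$. Comparing coefficients,

$$|D_y(z)|\le C|1-z|^{1/2}e^{-cy|1-z|^{1/2}}. \tag{12}$$

On the rest of $\Omega$, compactness lets us move the contour slightly outward without meeting a zero. There $k_y$, and hence $D_y$, decays exponentially in $y$, uniformly in $z$. So (12) holds throughout $\Omega$.

Apply Cauchy's formula on the boundary of $\Omega\cap\{|z-1|\ge1/s\}$, or on $|z|=1/2$ when $s$ is bounded. On this contour $\oint|1-z|^b|z|^{-s-1}|dz|\le C_bs^{-b-1}$ for $b>0$. Hence

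$$|\psi_s(y+1)-\psi_s(y)|\le C(s+1)^{-3/2}e^{-cy/\sqrt{s+1}},\qquad y\ge0 .$$

For $y<0$ the difference is zero. Summing differences and using $\sqrt s+y\le(1+|l|)(\sqrt s+|y+l|)$ gives the first estimate. The second follows because $\psi_s(0)=0$ for $s\ge1$.

By (12), the function $\sum_s\psi_s(y)z^s=1-\sum_{l=0}^{y-1}D_l(z)$ is bounded on $\Omega$, uniformly in $y$. Multiply it by $1-z$ and use the same contour to obtain the third estimate. ∎

We now identify $Q$. Decomposing according to the first step,

$$\sum_{y\ge1}P(\xi\ge y)P(\tau_y\ge t)=\sum_{k\ge0}P(S_1>k,\dots,S_t>k)=E\Big(\min_{1\le n\le t}S_n\Big)^+.$$

The last expression equals $E\xi-E\bar S_{t-1}+E\bar S_t$. By Kac's formula this is $E|S_t|/(2t)$. Thus

$$\sum_{y\ge1}P(\xi\ge y)\psi_t(y)=\frac m2Q(t). \tag{13}$$

Fejér's identity $|k|=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos k\theta}{1-\cos\theta}d\theta$ gives

$$E|S_{t+1}|-E|S_t|=\frac1{2\pi}\int_{-\pi}^\pi\frac{\mathrm{Re}\,[\varphi^t(1-\varphi)]}{1-\cos\theta}\,d\theta\sim\frac\sigma{\sqrt{2\pi t}}.$$

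The asymptotics follows by rescaling $\theta$ by $\sqrt t$ and using $|\varphi(\theta)|\le e^{-c\theta^2}$ for domination. Summing gives $E|S_t|\sim2\sigma\sqrt{t/(2\pi)}$. Therefore

$$mQ(t)=\frac{E|S_t|}{t(t+1)}-\frac{E|S_{t+1}|-E|S_t|}{t+1}\sim\frac{\sigma}{\sqrt{2\pi}}\,t^{-3/2}. \tag{14}$$

### 3.5. A local law for excursions of a stationary process

The following statement does not refer to the network.

**Proposition 5.** *Let $\mu$ be admissible. Let $V_n$ be an integer-valued process adapted to a filtration, and let $\mu_n$ be the conditional law of its next increment. Suppose that $(V_n,\mu_n)$ is stationary and satisfies (H) for some $\delta\in(0,1]$. For any integer $h$, let $R(t)$ be the numerator in (1). Then*

$$P(V_0\le h<V_1)=\frac m2\varrho(h)+O(\delta^{3/2}),$$

*and for $1\le t\le L\delta^{-2}$,*

$$\Big|R(t)-\frac m2\varrho(h)Q(t)\Big|\le C\delta\,t^{-3/2}\big(\delta^{1/2}+(\delta^2t)^{5/12}\big).$$

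*The constants depend only on $\mu$ and $L$.*

The proof replaces the true steps by independent ones, one at a time, as in Lindeberg's method. The difficulty is that conditioning on a long avalanche may bias the hidden state. We handle this by shifting all the error terms to a common time, where they live on disjoint events.

*Proof.* Put

$$Y_n=V_n-h,\qquad \mathcal E_i=\{Y_0\le0,\ Y_1>0,\dots,Y_i>0\},\qquad \nu_i(y)=P(\mathcal E_i,\,Y_i=y).$$

Define

$$M(i,s)=\sum_{y\ge1}\nu_i(y)\psi_s(y)\quad(i,s\ge1),\qquad M(i,0)=R(i-1)\quad(i\ge2).$$

*Step 1: the first step of an avalanche.* We have $\nu_1(y)=\sum_{j\ge y}E[\mu_0(j);\,Y_0=y-j]$. Replace $\mu_0(j)$ by $\mu(j)$, and then $\varrho(h+y-j)$ by $\varrho(h)$. By (10) and (H),

$$\sum_{y\ge1}y\,|\nu_1(y)-\varrho(h)P(\xi\ge y)|\le\sum_{j\ge1}\frac{j\,E[\varepsilon_0;\,-j<Y_0\le0]}{(1+j)^4}+C\delta^{3/2}\sum_{j\ge1}j^{5/2}\mu(j)\le C\delta^{3/2}.$$

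Here we used $E[\varepsilon_0;\,-j<Y_0\le0]\le\delta(C\delta j)^{1/2}$. Since $E\xi^+=m/2$, the first assertion follows. Lemma 4 and (13) also give

$$M(1,t)=\frac m2\varrho(h)Q(t)+O(\delta^{3/2}t^{-3/2}),\qquad M(1,t)\le C\delta t^{-3/2}. \tag{15}$$

*Step 2: survival.* The probabilities $P(\mathcal E_l)$ decrease in $l$. Shift $\mathcal E_1,\dots,\mathcal E_i$ so that they all end at time $i$. They become disjoint, and each forces a crossing of the threshold during $[0,i]$. Thus

$$iP(\mathcal E_i)\le P\Big(|Y_0|\le\max_{l\le i}|Y_l-Y_0|\Big).$$

Conditionally on the past, couple each increment maximally with a step of law $\mu$. These steps form a random walk $S$ independent of $Y_0$, and (H) gives $E\max_{l\le i}|Y_l-Y_0-S_l|\le i\delta$. By Markov's inequality, the last probability is at most

$$P\Big(|Y_0|\le\max_{l\le i}|S_l|+\sqrt i\Big)+\delta\sqrt i .$$

By (10) and independence, this is at most $C\delta\sqrt i$. Hence

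$$P(\mathcal E_i)\le C\delta\,i^{-1/2}. \tag{16}$$

*Step 3: mass near the threshold.* Put $n_0=\lfloor L\delta^{-2}\rfloor+1$ and

$$K=\max\Big(1,\ \sup_{1\le i\le n_0,\ s\ge1}\delta^{-1}i^{3/2}M(i,s)\Big).$$

This is finite because $M\le1$.

For $1\le y\le\rho$ we have $P(\tau_y\le\rho^2)\ge c$. For large $\rho$ this follows from the central limit theorem. For bounded $\rho$ it suffices to take $y$ negative steps in a row. Summing $M(l,s)$ over $1\le s\le\rho^2$ therefore gives

$$\sum_{y\le\rho}\nu_l(y)\le CK\delta\,l^{-3/2}\rho^2,\qquad l\le n_0,\ \rho\ge1 .$$

Split the values of $y$ at the points $\sqrt s,2\sqrt s,4\sqrt s,\dots$. Together with (16), this gives

$$\sum_y\nu_l(y)(\sqrt s+y)^{-18/5}\le C\delta\min\big(Kl^{-3/2}s^{-4/5},\ l^{-1/2}s^{-9/5}\big).$$

Take $l=i-s$. Use the first bound for $s\le i/2$ and the second for $s>i/2$. For $1\le k<i\le n_0$ we obtain

$$\sum_{s=1}^k\sum_y\nu_{i-s}(y)(\sqrt s+y)^{-18/5}\le CK\delta\,i^{-3/2}k^{1/5}. \tag{17}$$

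*Step 4: replacement.* For $y,s\ge1$ we have $\psi_s(y)=\sum_j\mu(j)\psi_{s-1}(y+j)$. Also $M(l+1,s-1)=E[\mathbf 1_{\mathcal E_l}\psi_{s-1}(Y_{l+1})]$. Since $\mu_l$ and $\mu$ both have mass one,

$$M(l+1,s-1)-M(l,s)=E\Big[\mathbf 1_{\mathcal E_l}\sum_j(\mu_l(j)-\mu(j))\big(\psi_{s-1}(Y_l+j)-\psi_{s-1}(Y_l)\big)\Big].$$

Telescope this identity and apply Lemma 4. For all $s\ge0$ and $1\le k<i\le n_0$,

$$|M(i,s)-M(i-k,s+k)|\le C\sum_{l=i-k}^{i-1}E\Big[\mathbf 1_{\mathcal E_l}\,\varepsilon_l\,(\sqrt{i-l}+Y_l)^{-3}\Big].$$

In the $l$-th term, shift time $l$ to time $0$. The factor $\varepsilon_l$ becomes $\varepsilon_0$. The event $\mathcal E_l$ becomes the event that the avalanche in progress at time $0$ has age exactly $l$, and these events are disjoint.

We can therefore apply Hölder's inequality once to the whole sum, with exponents $6$ and $6/5$. By (H) and (17),

$$|M(i,s)-M(i-k,s+k)|\le C\delta\big(K\delta\,i^{-3/2}k^{1/5}\big)^{5/6}=CK^{5/6}\,\delta\,i^{-3/2}(\delta^2i)^{5/12}(k/i)^{1/6}. \tag{18}$$

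*Step 5: conclusion.* Take $k=i-1$ in (18) and use (15), which also covers $i=1$. Since $\delta^2n_0\le L+1$, we get $K\le C+C_LK^{5/6}$. So $K$ is bounded in terms of $\mu$ and $L$.

Finally, (18) with $i=t+1$, $s=0$ and $k=t$ compares $R(t)$ with $M(1,t)$. Together with (15), this proves the proposition. ∎

### 3.6. Avalanche durations in the network

*Proof of Theorem 2(a).* Theorem 1 gives $\varrho(h)\sim(2\pi\Gamma(0)N)^{-1/2}$. Apply Proposition 5 with $\delta=CN^{-1/2}$. The denominator of (1) satisfies

$$P(\mathcal E_1)=\frac m2\varrho(h)\big(1+O(N^{-1/4})\big)\sim\frac{m}{2\sqrt{2\pi\Gamma(0)N}}. \tag{19}$$

Divide the estimate for $R(t)$ by (19) and use (14).

*Proof of (b).* Fix $0<u_0<L$. By Proposition 5, $N^2R(t)$ is bounded for $t/N\in[u_0,L]$. We show that it is asymptotically equicontinuous in $t/N$.

Let $0<a<u_0/2$ and $k=\lceil aN\rceil$. Take $t\le t'\le t+k$ in this range, and put $i=t+1-k$. By (18),

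$$R(t)=M(i,k)+O(N^{-2}a^{1/6}),\qquad R(t')=M(i,k+t'-t)+O(N^{-2}a^{1/6}).$$

By (16) and the third estimate of Lemma 4, the two values of $M$ differ by at most $CN^{-1}(t'-t)k^{-2}$. Hence

$$N^2|R(t)-R(t')|\le C\big(a^{1/6}+a^{-2}(t'-t)/N\big).$$

By the Arzelà–Ascoli theorem, every subsequence of $N^2R(\lfloor Nu\rfloor)$ has a further subsequence converging locally uniformly on $(0,\infty)$ to a continuous function.

To identify the limit, put $F_N(t)=P(Y_1>0,\dots,Y_t>0)$. Stationarity gives

$$P(\mathcal E_t)=F_N(t)-F_N(t+1),\qquad R(t)=F_N(t)-2F_N(t+1)+F_N(t+2). \tag{20}$$

Theorem 1 implies $F_N(\lfloor Nu\rfloor)\to F(u)$, provided $\min_{[0,u]}Z$ has no atom at zero. To check this, write $Z_s=Z_0\Gamma(s)/\Gamma(0)+Z'_s$ with $Z'$ independent of $Z_0$. On an initial interval where $\Gamma>0$, the minimum is strictly increasing in $Z_0$, so it has no atoms. Finitely many translates of such an interval tile $[0,u]$.

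Now sum (20) by parts against smooth test functions supported in $(0,\infty)$. Every subsequential limit equals $F''$ in the sense of distributions. Thus $F\in C^2(0,\infty)$, and $N^2R(\lfloor Nu\rfloor)\to F''(u)$ locally uniformly.

Division by (19) gives the formula for $\Phi$. Its behaviour at zero follows from (a).

*Proof of (c).* We have $P(T\ge t)=P(\mathcal E_t)/P(\mathcal E_1)$. For fixed $N$ the chain is finite and irreducible, so $F_N(t)\to0$ as $t\to\infty$. Summing (20) gives $ET=P(Y_0>0)/P(\mathcal E_1)$. Since $P(Y_0>0)\to1/2$, the formula for the mean follows from (19).

Sample $Z$ at $n$ equally spaced points, with a spacing $a$ so large that $2\sum_{j\ge1}|\Gamma(ja)|\le\Gamma(0)/3$. The eigenvalues of the covariance matrix then lie between $2\Gamma(0)/3$ and $4\Gamma(0)/3$. The joint density is thus at most $2^{n/2}$ times that of $n$ independent centred normal variables of variance $4\Gamma(0)/3$.

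So all $n$ values are positive with probability at most $2^{-n/2}$, and $F(u)\le Ce^{-cu}$. By (20) and monotonicity, $NP(\mathcal E_t)\le F_N(t-N)$ for $t>N$. Dividing by (19) completes the proof. ∎

## 4. Conclusion

For every $0<\alpha<1$, the avalanche index of the model is $3/2$. We have confirmed three observations of [2]: the Gaussian wiring, the independence of the index from $\alpha$, and the symmetry between creation and destruction. The value $1.421$, however, is not the asymptotic index. The system size also matters, since the mean duration grows as $\sqrt N$ and the power law ends at durations of order $N$.

The power law thus occupies times during which a typical node is not chosen even once. Measured in updates per node, the limiting correlations decay exponentially. By Proposition 5, the same law appears for any stationary signal satisfying (H) with small $\delta$, at any threshold with $\varrho(h)\ge c\delta$. The parameter independence of the index is therefore not by itself evidence of criticality.

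We have not proved why the fit at $N=500$ gave $1.42$, but the crossover offers a heuristic explanation. If $Z$ is approximated by an Ornstein–Uhlenbeck process with relaxation rate $\theta$, then $F(u)=\pi^{-1}\arcsin e^{-\theta u}$ and

$$\Phi(u)=e^{\theta u/2}\Big(\frac{\theta u}{\sinh\theta u}\Big)^{3/2}.$$

The local index is then $\frac32\theta u\coth\theta u-\frac12\theta u$. It falls from $1.5$ to about $1.37$ before the cutoff sets in, and this minimum does not depend on $\theta$. A closed form of $\Phi$ for the true process $Z$ remains open.

## References

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] O. V. Kirillova, *Revealing of the simplest mechanisms of a structure formation*, arXiv:cond-mat/9909082.

[3] J. de Boer, A. D. Jackson and T. Wettig, *Criticality in simple models of evolution*, arXiv:cond-mat/9409074.

[4] F. Font-Clos, G. Pruessner, N. R. Moloney and A. Deluca, *The perils of thresholding*, New J. Phys. **17**, 043066 (2015).

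[5] P. Villegas, S. di Santo, R. Burioni and M. A. Muñoz, *Time-series thresholding and the definition of avalanche size*, arXiv:1902.10465.

[6] V. A. Vatutin and V. Wachtel, *Local probabilities for random walks conditioned to stay positive*, Probab. Theory Relat. Fields **143**, 177 (2009).

[7] I. Grama, R. Lauvergnat and É. Le Page, *Conditioned local limit theorems for random walks defined on finite Markov chains*, arXiv:1707.06129.

[8] I. Grama, J.-F. Quint and H. Xiao, *Conditioned random walks on linear groups II: local limit theorems*, arXiv:2410.05897.

[9] D. Denisov, A. Sakhanenko and V. Wachtel, *First-passage times for random walks with non-identically distributed increments*, arXiv:1611.00493.

[10] J. Xu, *Aperiodic random walks: uniform estimates, local limits and invariance principles*, arXiv:2609.02257.

[11] S. N. Socoll and A. D. Barbour, *Local limit approximations for Markov population processes*, arXiv:0902.0886.

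[12] F. Bienvenu, J.-J. Duchamps and F. Foutel-Rodier, *The Moran forest*, arXiv:1906.08806.

[13] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. **63**, 109 (2011).

[14] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).

[15] F. Spitzer, *A combinatorial lemma and its application to probability theory*, Trans. Amer. Math. Soc. **82**, 323 (1956).

[16] P. Flajolet and A. Odlyzko, *Singularity analysis of generating functions*, SIAM J. Discrete Math. **3**, 216 (1990).

## Tables

| $\alpha$ | Root $x$ of (2) | Free fraction in [2] | $\alpha x/(2\beta)$ | Wiring in [2] |
|---|---|---|---|---|
| 1/4 | 0.764 | 0.764 | 0.127 | 0.127 |
| 1/2 | 0.537 | 0.536 | 0.268 | 0.268 |
| 3/4 | 0.294 | 0.295 | 0.442 | 0.442 |

**Table 1.** The limiting fraction of free nodes and the limiting wiring, evaluated from the first terms of the series (2), next to the values published in [2] for $N=1000$.
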